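# Short proofs of the De Filippis–Mingione regularity theorems for non-autonomous functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Filippis and Mingione proved two regularity theorems for non-autonomous functionals with $(p,q)$-growth: a Lipschitz estimate for scalar minimizers, and higher gradient integrability for bounded vectorial minimizers. We give short proofs of both. The Lipschitz bound comes from truncating one directional derivative, with no iteration. Higher integrability comes from comparing the minimizer with its own mollification, with no approximating problems or fractional Sobolev spaces. Neither proof needs the original hypothesis that the Lavrentiev gap vanishes, and for $p<2$ the second gives a larger range of exponents.

## 1. Results and previous work

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and open. Let $F:\Omega\times\mathbb R^{N\times n}\to[0,\infty)$ be a Carathéodory function, and put
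$$\mathcal F(w,O)=\int_O F(x,Dw)\,dx .$$
A map $u\in W^{1,1}_{\rm loc}(\Omega,\mathbb R^N)$ is a *local minimizer* if $F(\cdot,Du)\in L^1_{\rm loc}(\Omega)$ and $\mathcal F(u,O)\le\mathcal F(w,O)$ for all open $O\Subset\Omega$ and all $w\in u+W^{1,1}_0(O,\mathbb R^N)$.

Throughout, $0<\nu\le1\le L$, $\lambda\in[0,1]$ and $\langle z\rangle=(\lambda^2+|z|^2)^{1/2}$. The balls $B_\rho\Subset B_R\Subset\Omega$ are concentric, with $R\le1$.

### The Lipschitz theorem

Let $N=1$, $n<r\le\infty$ and $0\le h\in L^r(\Omega)$. Let $\bar F\ge0$ satisfy $\bar F(t)/t\to\infty$ as $t\to\infty$. Assume, for all $z\ne0$ and a.e. $x$:

- **(A1)** $F(x,\cdot)\in C^1(\mathbb R^n)\cap C^2(\mathbb R^n\setminus\{0\})$ and $F_z(\cdot,z)\in W^{1,r}(\Omega)$.
- **(A2)** $\nu\bar F(|z|)+\nu\langle z\rangle^p\le F(x,z)\le L(\langle z\rangle^q+\langle z\rangle^p)$.
- **(A3)** $F_{zz}(x,z)\ge\nu\langle z\rangle^{p-2}\,\mathrm{Id}$ and $|F_{zz}(x,z)|\le L(\langle z\rangle^{q-2}+\langle z\rangle^{p-2})$.
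- **(A4)** $|F_{xz}(x,z)|\le Lh(x)(\langle z\rangle^{q-1}+\langle z\rangle^{p-1})$.

Our $p$ is the exponent $2-\mu$ of [DM]. It may be smaller than $1$.

**Theorem A.** *Assume (A1)–(A4) with $q>1$, $0<p\le q$ and*
$$\theta:=p(1+\delta)-q>0,\qquad\text{where }\ \delta:=\frac1n-\frac1r .$$
*Then every local minimizer $u$ is locally Lipschitz, and*
$$\|Du\|_{L^\infty(B_\rho)}\le c\left(\frac{L+L\|h\|_{L^r(B_R)}}{R-\rho}\right)^{1/\theta}\big[1+\mathcal F(u,B_R)\big]^{\delta/\theta},\qquad c=c(n,\nu,p,q,r).$$

### The higher integrability theorem

Let $N\ge1$, $\alpha\in(0,1]$ and $F(x,\cdot)\in C^1$. Assume, for all $x,y,z,z_1,z_2$:

- **(B1)** $\nu|z|^p\le F(x,z)\le L(1+|z|^q)$.
- **(B2)** $(F_z(x,z_1)-F_z(x,z_2))\cdot(z_1-z_2)\ge\nu(\lambda^2+|z_1|^2+|z_2|^2)^{\frac{p-2}2}|z_1-z_2|^2$.
- **(B3)** $|F_z(x,z)-F_z(y,z)|\le L|x-y|^\alpha(1+|z|^{q-1})$.

**Theorem B.** *Assume (B1)–(B3) and let $1<p\le q<\tilde p<p+\alpha$. Then every locally bounded local minimizer $u$ satisfies*
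$$\int_{B_\rho}|Du|^{\tilde p}\,dx\le\frac{c}{(R-\rho)^k}\big[1+\mathcal F(u,B_R)\big],$$
*where $k=k(p,q,\alpha)$ and $c=c(n,N,\nu,L,p,q,\alpha,\tilde p,\|u\|_{L^\infty(B_R)})$.*

### What was known

Theorem A is [DM, Theorem 4], where it is also assumed that the Lavrentiev gap of $u$ vanishes. Theorem B is [DM, Theorem 3], where a gap hypothesis is again made and the exponents are restricted to $q<\tilde p<p+\alpha\min\{1,p/2\}$. The model result [DM, Theorem 1] is Corollary 3 below.

These results build on work of Marcellini [M] and of Esposito, Leonetti and Mingione [ELM]. The condition $q/p<1+\delta$ is due to Eleuteri, Marcellini and Mascolo [EMM]. Dimension-free conditions for bounded minimizers appear in [CKP] for autonomous integrands and in [CM] for double phase integrands.

The proof of Theorem A in [DM] uses Caccioppoli inequalities for all powers of the gradient, a Moser iteration with tracked constants, and an absorption lemma on nested balls. It also needs a separate argument for $n=2$ and uniform estimates for mollified integrands near $z=0$.

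The later proofs of related results that I know also iterate. De Giorgi-type schemes are used in [DM2] and, for Hölder coefficients, in [DM3]. Moser's scheme is used in the 2026 papers [EMMP, EP], which reach borderline cases for radial integrands. The energy exponent $\delta/\theta$ also appears in [EMMP]. Those extensions are not claimed here.

The proof of Theorem B in [DM] is the only one I know in this generality. It uses penalized approximating problems, difference quotients, a Nikol'skii embedding, a localized fractional Gagliardo–Nirenberg inequality and the absorption lemma. It treats $p\ge2$ and $p<2$ separately.

### What is new

1. **A proof of Theorem A without iteration.** The a priori estimate (Lemma 2) uses the test functions $(w-t)_+$ for a single function $w$, and then integrates one differential inequality. It involves only $|z|\ge2$, so the integrand can be mollified without any uniform estimates near the origin.
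2. **A direct proof of Theorem B.** One explicit competitor bounds $\int_{\{|Du|>t\}}|Du|^p$. Fubini's theorem, applied finitely many times, does the rest. Not even the Euler–Lagrange system is used.
3. **Stronger statements than in [DM].** Both gap hypotheses are removed, and so is the factor $\min\{1,p/2\}$.

Several ingredients are classical. The truncation method is Stampacchia's [St], in the differential form of [LU, Chapter 2]. Maximizing a distance-weighted gradient is a standard device for interior estimates. Freezing the ellipticity ratio at the supremum of the gradient appears in [BM] and [DM, Section 6]. The competitor in Section 4 is modelled on Savaré's localized translations [Sa].

Lemma 1 is an additive relative of Hästö's Jensen-type inequality [H]. General criteria for the absence of a gap are given in [K, BBCLM], and I claim no novelty for that qualitative phenomenon.

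Besides textbook real analysis, we import one result: minimizers of smooth, uniformly elliptic scalar functionals are smooth. It is stated in Section 3.2. As in [DM], this classical theory is used only qualitatively, and only for Theorem A.

**Notation.** Fix a smooth even kernel $\phi\ge0$ with integral $1$, supported in the unit ball. Write $\phi_\varepsilon=\varepsilon^{-n}\phi(\cdot/\varepsilon)$ and $g_\varepsilon=g*\phi_\varepsilon$. Given $u$, put
$$F_0(x,z)=F(x,z)-F(x,0),\qquad f=F_0(\cdot,Du),\qquad U=1+|Du|.$$
In both theorems $F(\cdot,0)$ is bounded, so $f\in L^1(B_R)$. In both theorems $F(x,\cdot)$ is strictly convex, since its derivative along every line is strictly increasing.

## 2. Jensen's inequality with an error term

**Lemma 1.** *Let $F(x,\cdot)$ be convex and $C^1$. Suppose that, for all $z$ and all $x,y\in B_R$ outside a null set,*
$$|F_0(x,z)-F_0(y,z)|\le H|x-y|^\alpha(1+|z|)^q.\tag{1}$$
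*Let $u\in W^{1,1}(B_R,\mathbb R^N)$ with $f\in L^1(B_R)$. Then, a.e. in $B_{R-\varepsilon}$,*
$$F(x,Du_\varepsilon)-F(x,Du)\le f_\varepsilon-f+c(q)H\varepsilon^\alpha(1+|Du_\varepsilon|)^{q-1}U_\varepsilon .\tag{2}$$

*Proof.* The statement is unchanged if $F$ is replaced by $F_0$, so assume $F=F_0$. Fix $x$ and put $z=Du_\varepsilon(x)$ and $T=1+|z|$. Given $y\in B_\varepsilon(x)$ and a matrix $\xi$, set
$$t=\frac{T}{T+|\xi-z|}\in(0,1],\qquad\zeta=z+t(\xi-z).$$
Then $1+|\zeta|\le2T$. By (1), replacing $y$ by $x$ changes $F(y,z)$ and $F(y,\zeta)$ by at most $\omega=H\varepsilon^\alpha(2T)^q$. Using convexity first at $y$ and then at $x$,
$$
\begin{aligned}
tF(y,\xi)&\ge F(y,\zeta)-(1-t)F(y,z)\\
&\ge F(x,\zeta)-(1-t)F(x,z)-2\omega\\
&\ge tF(x,z)+tF_z(x,z)\cdot(\xi-z)-2\omega .
\end{aligned}
$$
Divide by $t$, take $\xi=Du(y)$, and integrate against $\phi_\varepsilon(x-y)\,dy$. The left side becomes $f_\varepsilon(x)$ and the linear term vanishes. The average of $1/t=(T+|Du(y)-z|)/T$ is at most $3U_\varepsilon(x)/T$. Hence $F(x,z)\le f_\varepsilon(x)+6\omega U_\varepsilon(x)/T$, which is (2). ∎

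## 3. Proof of Theorem A

### 3.1. The a priori estimate

**Lemma 2.** *Let $p,q,r,\delta,\theta$ be as in Theorem A, and let $B$ be a ball of radius at most $1$. Let $G\in C^\infty(B\times\mathbb R^n)$ and $0\le g\in L^r(B)$ satisfy, for $|z|\ge2$,*
$$G_{zz}\ge c_0^{-1}|z|^{p-2}\,\mathrm{Id},\qquad|G_{zz}|\le c_0L|z|^{q-2},\qquad|G_{xz}|\le c_0Lg(x)|z|^{q-1}.\tag{3}$$
*If $v\in C^2(B)$ solves $\operatorname{div}G_z(x,Dv)=0$, then for all $x\in B$*
$$\operatorname{dist}(x,\partial B)\,|Dv(x)|^\theta\le cL\big(1+\|g\|_{L^r(B)}\big)\Big(1+\int_B|Dv|^p\Big)^\delta,\tag{4}$$
*with $c=c(n,p,q,r,c_0)$.*

*Proof.* By exhausting $B$ with smaller balls, we may assume $v\in C^2(\overline B)$. Let $x_0$ maximize the left side of (4), and put
$$m=|Dv(x_0)|,\qquad d=\tfrac12\operatorname{dist}(x_0,\partial B).$$
We must bound $dm^\theta$, so we may assume $d>0$ and $m\ge4$. By maximality, $|Dv|\le Km$ on $\overline{B_d(x_0)}$, where $K=2^{1/\theta}$.

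Let $e=Dv(x_0)/m$. On $\overline{B_d(x_0)}$ define
$$\psi=\frac m2+Km\frac{|x-x_0|^2}{d^2},\qquad w=\partial_ev-\psi,\qquad E_t=\{w>t\}\quad(t\ge0).$$
Then $w(x_0)=m/2$, $w<0$ on $\partial B_d(x_0)$, and $|D\psi|\le2Km/d$. Moreover,
$$2\le m/2\le|Dv|\le Km\qquad\text{on }E_0.\tag{5}$$

Differentiate the equation weakly in the direction $e$, and test with the compactly supported Lipschitz function $(w-t)_+$. This gives
$$\int_{E_t}G_{zz}Dw\cdot Dw=-\int_{E_t}\Big(G_{zz}D\psi+\sum_i e_iG_{x_iz}\Big)\cdot Dw,$$
where the derivatives of $G$ are evaluated at $(x,Dv)$. By (3) and (5),
$$m^{p-2}\int_{E_t}|Dw|^2\le cLm^{q-1}\int_{E_t}(d^{-1}+g)|Dw| .$$
Hölder's inequality, with $r>2$ and $d\le1$, yields
$$\|Dw\|_{L^2(E_t)}\le cS|E_t|^{\frac12-\frac1r},\qquad S:=\frac Ld\big(1+\|g\|_{L^r(B)}\big)m^{1+q-p}.$$

Put $Y(t)=\int_{E_t}(w-t)=\int_t^\infty|E_s|\,ds$. The Sobolev inequality in $W^{1,1}_0$ and Hölder's inequality give
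$$Y(t)\le c|E_t|^{\frac1n}\int_{E_t}|Dw|\le c|E_t|^{\frac1n+\frac12}\|Dw\|_{L^2(E_t)}\le cS|E_t|^{1+\delta}.\tag{6}$$
The function $Y$ is Lipschitz, is positive on $[0,m/2)$, and satisfies $Y'=-|E_t|$ a.e. So (6) says that
$$1\le(cS)^{\frac1{1+\delta}}\,Y^{-\frac1{1+\delta}}\,(-Y')\qquad\text{a.e. on }(0,m/2).$$
Integrate over $(0,m/2)$ and use (6) at $t=0$:
$$\frac m2\le cS^{\frac1{1+\delta}}Y(0)^{\frac\delta{1+\delta}}\le cS|E_0|^\delta .$$
Finally, (5) gives $|E_0|\le(2/m)^p\int_B|Dv|^p$. Since $1+q-p-p\delta=1-\theta$, we obtain
$$m\le\frac{cL}d\big(1+\|g\|_{L^r(B)}\big)\,m^{1-\theta}\Big(\int_B|Dv|^p\Big)^\delta .$$
This is the required bound on $dm^\theta$. ∎

### 3.2. Approximation

We use the following classical fact; see [LU, Chapters 4 and 5] or [G]. It combines local boundedness of minimizers, the interior $C^{1,\beta}$ theory (see also [T]) and linear Schauder theory.

> **Classical regularity.** Let $q>1$, and let $G\in C^\infty(\overline B\times\mathbb R^n)$ satisfy, for some $C$,
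> $$C^{-1}|z|^q\le G\le C(1+|z|)^q,\qquad|G_{xz}|\le C(1+|z|)^{q-1},$$
> $$C^{-1}(1+|z|)^{q-2}\,\mathrm{Id}\le G_{zz}\le C(1+|z|)^{q-2}\,\mathrm{Id}.$$
> Then $\int_BG(x,Dv)\,dx$ has a minimizer in each Dirichlet class of $W^{1,q}(B)$. This minimizer is smooth in $B$ and solves $\operatorname{div}G_z(x,Dv)=0$.

Fix $R'\in(\rho,R)$ and let $B=B_{R'}$. Constants written $C$ do not enter the final estimate.

**Step 1: mollifying $u$.** Put $\alpha=n\delta=1-n/r$. Apply Morrey's inequality to $F_z(\cdot,z)$ for rational $z\ne0$, and use continuity in $z$. By (A4), for all $x,y\in B_R$ outside a null set and all $z\neq0$,
$$|F_z(x,z)-F_z(y,z)|\le C|x-y|^\alpha\big(\langle z\rangle^{q-1}+\langle z\rangle^{p-1}\big).$$
Since $0<p\le q$, integrating along the segment from $0$ to $z$ gives (1).

Let $s=\max\{1,p\}\le q$, so that $U\in L^s(B_R)$. The last term in (2) is at most $C\varepsilon^\alpha U_\varepsilon^q$. By Young's convolution inequality,
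$$\varepsilon^\alpha\int_BU_\varepsilon^q\le C\varepsilon^{n(1+\delta-q/s)}\|U\|_{L^s(B_R)}^q\longrightarrow0,$$
because $q/s\le q/p<1+\delta$. Also $f_\varepsilon\to f$ in $L^1(B)$. So Lemma 1 gives
$$\limsup_{\varepsilon\to0}\mathcal F(u_\varepsilon,B)\le\mathcal F(u,B).\tag{7}$$

**Step 2: mollifying $F$.** For $0<\tau<R-R'$ define a smooth integrand on $\overline B\times\mathbb R^n$ by
$$G^\tau(x,z)=\iint F(x-y,z-\zeta)\phi_\tau(y)\phi_\tau(\zeta)\,dy\,d\zeta+\tau(1+|z|^2)^{q/2}.$$
Both terms are convex in $z$. We need four properties.

(a) *$G^\tau$ satisfies (3) with $g=h_\tau$ and $c_0=c_0(n,\nu,p,q)$.* Indeed, if $|z|\ge2$ and $|\zeta|\le1$, then $1\le|z|/2\le|z-\zeta|\le\langle z-\zeta\rangle\le2|z|$. So it suffices to average (A3) and (A4). Note that $\|h_\tau\|_{L^r(B)}\le\|h\|_{L^r(B_R)}$.

(b) *Classical regularity applies to $G^\tau$, with $C$ depending on $\tau$.* The lower bounds come from the added term. The upper bounds follow from (A2) and (a) when $|z|\ge2$, since $h_\tau$ is bounded. They follow from compactness when $|z|\le2$.

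(c) *$G^\tau(x,z)\ge\nu\bar F(|z|)+\nu|z|^p$ for $z\neq0$.* This follows from Jensen's inequality in $\zeta$ and (A2).

(d) *For each $M$, $\int_B\sup_{|z|\le M}|G^\tau-F|\,dx\to0$ as $\tau\to0$.* Write $F=F(\cdot,0)+F_0$. The mollifications of $F(\cdot,0)$ converge in $L^1(B)$. For bounded $z$, the function $F_0$ is uniformly Hölder in $x$ by (1), and uniformly Lipschitz in $z$ by convexity and (A2). So its mollifications converge uniformly, off a null set of $x$.

**Step 3: the limit.** Take $\varepsilon_j\to0$ and put $u_j=u_{\varepsilon_j}$. Each $Du_j$ is bounded on $B$. By (d) we can choose $\tau_j\to0$ so that $G_j=G^{\tau_j}$ satisfies
$$\int_BG_j(x,Du_j)\le\mathcal F(u_j,B)+1/j .$$
Let $v_j$ minimize $\int_BG_j(x,Dv)$ in $u_j+W_0^{1,q}(B)$. By (7),
$$\limsup_j\int_BG_j(x,Dv_j)\le\mathcal F(u,B).\tag{8}$$
By (a), (b), (c) and Lemma 2, the gradients $Dv_j$ are locally uniformly bounded in $B$, and
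$$\limsup_j\ (R'-\rho)\|Dv_j\|^\theta_{L^\infty(B_\rho)}\le cL\big(1+\|h\|_{L^r(B_R)}\big)\big[1+\mathcal F(u,B_R)\big]^\delta.\tag{9}$$

By (c), (8) and the superlinearity of $\bar F$, the $Dv_j$ are bounded in $L^1(B)$ and equi-integrable. Also $u_j\to u$ in $W^{1,1}(B)$. So a subsequence of $v_j$ converges weakly in $W^{1,1}(B)$ to some $v\in u+W^{1,1}_0(B)$. For each ball $B'\Subset B$, weak lower semicontinuity, (d) and (8) give
$$\mathcal F(v,B')\le\liminf_j\mathcal F(v_j,B')=\liminf_j\int_{B'}G_j(x,Dv_j)\le\mathcal F(u,B).$$
Hence $\mathcal F(v,B)\le\mathcal F(u,B)$. If $v\ne u$, strict convexity would give $(u+v)/2$ less energy than $u$. Thus $v=u$.

By weak lower semicontinuity, the bound (9) passes to $Du$. Letting $R'\to R$ proves Theorem A. ∎

**Corollary 3** ([DM, Theorem 1]). *Let $0\le a\in W^{1,r}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ and $1<q<1+\frac1n-\frac1r$. Then scalar local minimizers of*
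$$\int\Big[|Dw|\log(1+|Dw|)+a(x)(1+|Dw|^2)^{q/2}\Big]dx$$
*are locally Lipschitz.*

*Proof.* With $t=|z|$, the eigenvalues of the Hessian of $|z|\log(1+|z|)$ are
$$\frac1{1+t}+\frac1{(1+t)^2}\qquad\text{and}\qquad\frac1{1+t}+\frac{\log(1+t)}t .$$
Both lie between $(1+t)^{-1}$ and $c(q)(1+t)^{q-2}$. Add $1$ to the integrand, which does not change the minimizers. Then (A1)–(A4) hold on relatively compact subdomains, with $p=\lambda=1$, $h=|Da|$ and $\bar F(t)=t\log(1+t)$. Apply Theorem A. ∎

## 4. Proof of Theorem B

Since $u$ is bounded, $|Du_\varepsilon|\lesssim1/\varepsilon$. Where $|Du|$ is much larger than this, averaging $u$ with $u_\varepsilon$ gains a fixed fraction of $|Du|^p$ by strict convexity. Minimality and Lemma 1 limit the total gain.

In this section $c$ depends only on the quantities listed in Theorem B. We first record three consequences of the hypotheses.

First, integrating (B3) from $0$ to $z$ gives (1) with $H=2L$.

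Second, convexity and (B1) give $|F_z(x,z)|\le c(1+|z|)^{q-1}$, and so
$$F(x,a+b)-F(x,a)\le c(1+|a|+|b|)^{q-1}|b|.\tag{10}$$

Third,
$$\frac{F(x,a)+F(x,b)}2-F\Big(x,\frac{a+b}2\Big)\ge\frac{|a|^p}c\qquad\text{if }|a|\ge1\text{ and }|b|\le\frac{|a|}2.\tag{11}$$
To see this, put $m=(a+b)/2$ and $e=(a-b)/2$. Both have norm between $|a|/4$ and $3|a|/4$. By (B2), the left side of (11) is
$$\frac12\int_0^1\big(F_z(x,m+te)-F_z(x,m-te)\big)\cdot e\,dt\ \ge\ \nu|e|^2\int_0^1t\,\big(\lambda^2+2|m|^2+2t^2|e|^2\big)^{\frac{p-2}2}dt .$$
The last bracket lies between $|a|^2/8$ and $4|a|^2$. This proves (11) for every $p>1$.

Put
$$I_s(\rho)=\int_{B_\rho}\big(U^s+|f|\big)\,dx .$$

**Lemma 4.** *Let $p\le s\le q$ and $\beta=\alpha-q+s$, so that $0<\beta\le\alpha\le1$. If $0<\rho<\rho+d\le R$, then for all $t\ge1$*
$$\int_{B_\rho\cap\{|Du|>t\}}|Du|^p\,dx\le\frac cd\,t^{-\beta}\,I_s(\rho+d).\tag{12}$$

*Proof.* Assume $I:=I_s(\rho+d)<\infty$. Choose $K\ge1$, depending only on $n$ and $\|u\|_{L^\infty(B_R)}$, such that $|Du_\varepsilon|\le K/\varepsilon$ on $B_{R-\varepsilon}$ for every $\varepsilon$. Set
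$$\varepsilon=2K/t .$$
If $\varepsilon\ge d/4$, then $t^\beta\le t\le8K/d$ and (12) is trivial. So assume $\varepsilon<d/4$.

On $B'=B_{\rho+d/2}$ put $W=|u_\varepsilon-u|/\varepsilon$ and $V=U+U_\varepsilon+W$. Boundedness of $u$ and the standard mollifier estimates give
$$1+|Du_\varepsilon|+W\le\frac c\varepsilon,\qquad\int_{B'}V^s\le cI.\tag{13}$$

Take $\eta\in C_c^\infty(B')$ with $0\le\eta\le\frac12$, $\eta=\frac12$ on $B_\rho$, and $|D\eta|\le2/d$. The competitor $u+\eta(u_\varepsilon-u)$ has gradient $Z+P$, where
$$Z=(1-\eta)Du+\eta Du_\varepsilon,\qquad P=(u_\varepsilon-u)\otimes D\eta,\qquad|P|\le\frac{2\varepsilon}dW\le W .$$
By convexity,
$$\Delta:=(1-\eta)F(x,Du)+\eta F(x,Du_\varepsilon)-F(x,Z)\ge0 .$$
On $B_\rho\cap\{|Du|>t\}$ we have $\eta=\frac12$ and $|Du_\varepsilon|\le t/2$, so $\Delta\ge|Du|^p/c$ by (11). It therefore suffices to prove that $\int_{B'}\Delta\le c\,\varepsilon^\beta I/d$.

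Minimality gives $\int_{B'}F(x,Du)\le\int_{B'}F(x,Z+P)$. Using this, then Lemma 1 and (10),
$$
\begin{aligned}
\int_{B'}\Delta&\le\int_{B'}\eta\,\big[F(x,Du_\varepsilon)-F(x,Du)\big]+\int_{B'}\big[F(x,Z+P)-F(x,Z)\big]\\
&\le\int_{B'}\eta\,(f_\varepsilon-f)+c\,\varepsilon^\alpha\int_{B'}(1+|Du_\varepsilon|)^{q-1}V+\frac{c\,\varepsilon}d\int_{B'}V^{q-1}W .
\end{aligned}
$$
Since $\phi$ is even, the first integral on the last line equals $\int_{B_{\rho+d}}(\eta_\varepsilon-\eta)f$. This is at most $2\varepsilon I/d$.

For the other two integrals, note that $0\le q-s\le\min\{1,q-1\}$. Each of $1+|Du_\varepsilon|$ and $W$ is bounded both by $V$ and by $c/\varepsilon$. Use the bound $c/\varepsilon$ for the power $q-s$, and the bound $V$ for the remaining power:
$$(1+|Du_\varepsilon|)^{q-1}V+V^{q-1}W\le c\,\varepsilon^{s-q}V^s .$$
With (13), and since $\varepsilon,d\le1$, we conclude that
$$\int_{B'}\Delta\le\frac cd\big(\varepsilon+\varepsilon^{\alpha+s-q}+\varepsilon^{1+s-q}\big)I\le\frac cd\,\varepsilon^\beta I .\qquad∎$$

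**Conclusion of the proof.** Let $\gamma=p+\alpha-q>0$, so that $p+\beta=s+\gamma$. For $p<\sigma<s+\gamma$, multiply (12) by $(\sigma-p)t^{\sigma-p-1}$ and integrate over $t\ge1$. By Fubini's theorem,
$$\int_{B_\rho}\big(|Du|^\sigma-|Du|^p\big)_+\le\frac cd\,I_s(\rho+d).$$
Hence, with $c$ depending also on $s$ and $\sigma$,
$$I_\sigma(\rho)\le\frac cd\,I_s(\rho+d)\qquad\text{whenever }p\le s\le q\text{ and }s<\sigma<s+\gamma.\tag{14}$$

Choose $p=s_0<\dots<s_{k-1}=q$ with steps smaller than $\gamma$, taking $k=1$ if $p=q$. Put $s_k=\tilde p$. The last step is also smaller than $\gamma$, because $\tilde p<p+\alpha=q+\gamma$. Apply (14) $k$ times with $d=(R-\rho)/k$, and then use (B1):
$$\int_{B_\rho}|Du|^{\tilde p}\le\frac c{(R-\rho)^k}\,I_p(R)\le\frac c{(R-\rho)^k}\big[1+\mathcal F(u,B_R)\big].$$
This proves Theorem B. ∎
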